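\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Erd\H{o}s--P\'osa theorem\\
for cycles of distinct lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gollin et al.\ proved that every graph contains either $k$ disjoint cycles of
different lengths, or $O(k^6\operatorname{polylog}k)$ vertices whose deletion
leaves at most $k-1$ cycle lengths. We give a one-page proof that uses only
Menger's theorem. It removes the polylogarithmic factor and gives a faster
algorithm. Replacing Menger's theorem by Mader's improves the bound to
$O(k^4)$. We also observe that $\Omega(k^2)$ vertices can be necessary, so the
conjectured bound $O(k\log k)$ is false.
\end{abstract}

\section{Introduction}

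Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We
write $|C|$ for the length of a cycle $C$, and $\Lambda(G)$ for the set of
cycle lengths of a graph $G$.

\paragraph{Previous work.}
Gollin, Gorsky, Hatzel, Hendrey, Huynh, McFarland, Soko{\l}owski, Wiederrecht
and Wollan \cite[Theorem~1.3]{G} proved the following analogue of the
Erd\H{o}s--P\'osa theorem \cite{EP}. Every $n$-vertex graph $G$ contains $k$
disjoint cycles of different lengths, or a set $X$ of
$O(k^6\operatorname{polylog}k)$ vertices with $|\Lambda(G-X)|\le k-1$.
Moreover, one of the two can be found in time
$O(18^{k^5}\operatorname{poly}(k)\,n^7)$. They showed that $k-1$ is best
possible and that $|X|=\Omega(k\log k)$ can be necessary, and they conjectured
that $O(k\log k)$ vertices suffice \cite[Conjecture~6.1]{G}.

To our knowledge, theirs is the only previous proof. For graphs of large
treewidth it combines the Chekuri--Chuzhoy theorem on partitions into subgraphs
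of large treewidth \cite{CC}, the excluded-prism theorem of Birmel\'e, Bondy and
Reed \cite{BBR}, and a count of cycle lengths in subdivided prisms. For graphs
of small treewidth it uses a packing lemma for coloured subtrees. The algorithm
also relies on a cycle spectrum algorithm of Visser and Bodlaender.

\paragraph{What is new.}
Our main contribution is an elementary proof of this theorem, in the following
stronger form. We assume $k\ge2$ throughout, since for $k=1$ either $G$ has a
cycle or $X=\emptyset$ works.

\begin{theorem}\label{main}
Every $n$-vertex graph $G$ contains $k$ disjoint cycles of different lengths,
or a set $X$ of fewer than $2k^6$ vertices with $|\Lambda(G-X)|\le k-1$. One of
the two can be found in time $2^{O(k^2\log k)}n^5$.
\end{theorem}

Section~\ref{proof} contains the whole existence proof. It uses no treewidth,
brambles or minors, and the only result it quotes is Menger's theorem. The idea
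is to take a largest packing of cycles of different lengths with a path hanging
from each cycle, and to make these paths as long as possible. A cycle of any
other length must then run between two parts of this structure, and any two
parts can be separated by few vertices. Section~\ref{alg} runs this argument as
an algorithm, and is also self-contained.

Section~\ref{bounds} is not needed for Theorem~\ref{main}. It changes one step
of the proof to get a better bound, and disproves the conjecture above.

\begin{theorem}\label{better}
Let $f(k)$ be the least integer such that every graph $G$ without $k$ disjoint
cycles of different lengths has a set $X$ of at most $f(k)$ vertices with
$|\Lambda(G-X)|\le k-1$. Then
\[
 \tfrac12(k-1)(k+4)\le f(k)\le 325k^4 .
\]
\end{theorem}

\paragraph{Borrowed ideas.}
As in \cite{G}, we obtain a packing by choosing greedily from $k$ disjoint
subgraphs with $k$ cycle lengths each. The sweep in Lemma~\ref{ladder} is the
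moving-knife procedure of fair division \cite{DS}. Extremal choices of lollipops
are a known tool for other cycle problems (see \cite{DMTT}), and our extension
step resembles the proof that some path meets all members of a bramble (see
\cite{BBR,RW}). The use of depth-first search in Lemma~\ref{oracle} follows
Fellows and Langston \cite{FL} and Bodlaender \cite{B}.

\section{The proof}\label{proof}

For disjoint subgraphs $P$ and $Q$, a \emph{$P$--$Q$ path} has one end in $P$,
the other in $Q$, and no internal vertex in either. A vertex set
\emph{separates} $P$ and $Q$ if it meets every $P$--$Q$ path; it may contain
vertices of $P$ and $Q$. Menger's theorem says that either there are $m$
disjoint $P$--$Q$ paths, or some set of fewer than $m$ vertices separates $P$
and $Q$.

\begin{lemma}\label{fan}
Let $P$ be a path in $G$, and let $B$ be a connected subgraph disjoint from
$P$. If at least $k^2$ vertices of $P$ have a neighbour in $B$, then
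$G[V(P)\cup V(B)]$ has cycles of $k$ different lengths.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_{k^2-1}$ be such vertices, in order along $P$, and let $x_i$
be the distance from $p_0$ to $p_i$ along $P$. Attach each $p_i$ as a leaf to a
spanning tree of $B$. Root the resulting tree $T$ at $p_0$, and let $d(v)$ be
the depth of $v$ in $T$. For $i<j$, the paths from $p_i$ to $p_j$ in $P$ and in
$T$ together form a cycle $C_{ij}$.

We may assume that the $(k-1)(k+1)$ cycles $C_{0j}$ have at most $k-1$
different lengths. So there are a number $c$ and a set $J$ of $k+1$ positive
indices such that
\[
 x_j+d(p_j)=|C_{0j}|=c\qquad\text{for all }j\in J .
\]
For each $i\in J$ except the largest, let $a_i$ be the deepest common ancestor
of $\{p_j: j\in J,\ j\ge i\}$. Then $a_i$ is also the deepest common ancestor
of $p_i$ and some single $p_j$ with $j\in J$ and $j>i$. For this $j$,
\[
 |C_{ij}|=(x_j-x_i)+d(p_i)+d(p_j)-2d(a_i)=2\bigl(c-x_i-d(a_i)\bigr).
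\]
As $i$ increases, $x_i$ strictly increases and $d(a_i)$ does not decrease.
Hence these $k$ cycles have different lengths.
\end{proof}

\begin{lemma}\label{ladder}
If $G$ has disjoint paths $P$ and $Q$ joined by $k^4$ disjoint $P$--$Q$ paths,
then $G$ has $k$ disjoint cycles of different lengths.
\end{lemma}

\begin{proof}
Call the $k^4$ paths \emph{rungs}. Cut $Q$ into $k$ disjoint subpaths, each
meeting $k^3$ rungs, and add to each subpath its rungs without their ends on
$P$. This gives disjoint connected subgraphs $B_1,\dots,B_k$ of $G-V(P)$, each
with at least $k^3$ neighbours on $P$.

Take the shortest initial segment of $P$ that contains $k^2$ neighbours of some
$B_i$. Pair it with this $B_i$, set both aside, and repeat with the rest of $P$
and the remaining subgraphs. In each step every remaining $B_j$ loses at most
$k^2$ neighbours, so all $k$ subgraphs get paired. By Lemma~\ref{fan}, the pairs
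induce $k$ disjoint subgraphs with at least $k$ cycle lengths each. From each
in turn, choose a cycle whose length has not yet been used.
\end{proof}

A \emph{lollipop} $(P,C)$ consists of a path $P$, called its \emph{stick}, and
a cycle $C$ that meets $P$ in exactly one vertex, which is an end of $P$. The
stick may be a single vertex.

\begin{proof}[Proof of Theorem~\ref{main} (existence)]
Suppose that $G$ has no $k$ disjoint cycles of different lengths. Choose
disjoint lollipops $(P_1,C_1),\dots,(P_t,C_t)$ whose cycles have different
lengths, with $t$ maximum and, subject to this, with the total length of the
sticks maximum. Then $0\le t\le k-1$. Let $v_i$ be the common vertex of $P_i$
and $C_i$, and let $Q_i=C_i-v_i$.

The $2t$ paths $P_1,Q_1,\dots,P_t,Q_t$ are disjoint. By Lemma~\ref{ladder} and
Menger's theorem, any two of them are separated by fewer than $k^4$ vertices.
Let $X$ consist of $v_1,\dots,v_t$ and one such separator for each pair. Then
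$|X|\le t+\binom{2t}{2}k^4<2k^6$.

We claim that $\Lambda(G-X)\subseteq\{|C_1|,\dots,|C_t|\}$. Suppose that $G-X$
has a cycle $D$ of some other length. There are two cases.
\begin{enumerate}
\item[(a)] \emph{$D$ meets no $C_i$.} Then $C_1,\dots,C_t,D$, with one-vertex
sticks, contradict the maximality of $t$.
\item[(b)] \emph{$D$ meets some $C_i$.} As $v_i\in X$, the cycle $D$ meets
$Q_i$. Being connected and disjoint from $X$, it meets none of the other $2t-1$
paths. Extend $P_i$ from $v_i$ along $C_i$ until it first reaches $D$, and
replace $C_i$ by $D$. We again have $t$ disjoint lollipops with different cycle
lengths, but one stick is longer, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\section{The algorithm}\label{alg}

The proof above is a local search. To run it we need only a way to find $D$,
and Lemma~\ref{fan} provides this too.

\begin{lemma}\label{oracle}
Given an $n$-vertex graph $H$ and a set $F$ of fewer than $k$ lengths, one can
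find a cycle of $H$ whose length is not in $F$, or decide that there is none,
in time $2^{O(k^2\log k)}n^4$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Take a depth-first search tree. Let $B_v$
be its subtree rooted at $v$, and let $N_v$ be the set of vertices outside
$B_v$ with a neighbour in $B_v$. Every edge of $H$ joins a vertex to one of its
ancestors, so $N_v$ lies on the path formed by the proper ancestors of $v$. If
$|N_v|\ge k^2$ for some $v$, then the cycles $C_{ij}$ from the proof of
Lemma~\ref{fan} have at least $k$ different lengths, and we return one whose
length is not in $F$.

Otherwise, the standard dynamic program over the small sets $N_v\cup\{v\}$
finds a cycle of every length in $\Lambda(H)$. We spell it out for
completeness. For $A\subseteq E(H)$, let $\partial A$ be the set of vertices
incident both with an edge in $A$ and with an edge outside $A$. The set $A_v$
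of edges with an end in $B_v$ is partitioned into the sets $A_u$, for the
children $u$ of $v$, and the single edges from $v$ to $N_v$. Merge these parts
one at a time, working up from the leaves. This builds $E(H)$ from single edges
in at most $|E(H)|\le k^2n$ merges. Every set $A$ formed at $v$ has
$\partial A\subseteq N_v\cup\{v\}$, and so $|\partial A|\le k^2$.

A \emph{fragment} of $A$ is a subset of $A$ that forms either a cycle or a
possibly empty union of disjoint paths with all ends in $\partial A$. Its
\emph{type} records its number of edges, its degree at each vertex of
$\partial A$, and the pairs of ends of its paths. There are
$2^{O(k^2\log k)}n$ types. We store one fragment of each type that occurs,
which is trivial when $A$ is a single edge.

Suppose that $A$ arises by merging $A'$ and $A''$. Every fragment of $A$ is the
union of a fragment of $A'$ and a fragment of $A''$. Replacing either of these
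by one of the same type gives a fragment of $A$ of unchanged type, because edges
of $A'$ and $A''$ meet only in $\partial A'\cap\partial A''$. So we obtain the
table for $A$ by testing the unions of all pairs of stored fragments, in time
$2^{O(k^2\log k)}n^3$. The table for $E(H)$ contains a cycle of every length in
$\Lambda(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (algorithm)]
Maintain $t$ disjoint lollipops with different cycle lengths, starting with
$t=0$, and repeat the following round. If $t=k$, return the cycles. Otherwise,
for each pair of the $2t$ paths $P_1,Q_1,\dots,P_t,Q_t$, use augmenting paths
to find, in time $O(k^4n^2)$, either $k^4$ disjoint paths between them or a
separator of size less than $k^4$. If the first outcome ever occurs, return the
$k$ cycles that the proofs of Lemmas~\ref{fan} and~\ref{ladder} construct; this
takes time $\operatorname{poly}(k)\,n^2$.

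If not, form $X$ as in Section~\ref{proof} and apply Lemma~\ref{oracle} to
$G-X$ with $F=\{|C_1|,\dots,|C_t|\}$. If no cycle is found, return $X$. If a
cycle $D$ is found, update the lollipops as in (a) or (b).

Each update either increases $t$, or keeps $t$ and increases the total stick
length, which is less than $n$. So there are $O(kn)$ rounds, and the total time
is $2^{O(k^2\log k)}n^5$.
\end{proof}

\section{Better bounds}\label{bounds}

Given disjoint vertex sets $V_1,\dots,V_s$ in a graph, call a path a
\emph{link} if its ends lie in two different sets and no internal vertex lies
in any of the sets. We use the following standard consequence of Mader's
$\mathcal S$-paths theorem \cite{M}, which is also a special case of the
packing theorem for non-zero $A$-paths in \cite{CGG}.
\begin{quote}
\emph{For every $m\ge1$, either there are $m$ disjoint links, or some set of at
most $2m-2$ vertices meets every link.}
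\end{quote}

\begin{proof}[Proof of Theorem~\ref{better}]
For the upper bound, follow the proof in Section~\ref{proof}, but separate all
$2t$ paths at once. Consider links between their vertex sets, and put
$m=2(3k)^4$.

Suppose that there are $m$ disjoint links. Colour each of the $2t$ paths red or
blue so that at least $m/2$ of these links join a red path to a blue path; a
random colouring achieves this in expectation. By adding fewer than $2k$ edges
to $G$, join the red paths end to end into one path, and the blue paths into
another. Lemma~\ref{ladder}, with $3k$ in place of $k$, gives $3k$ disjoint
cycles of different lengths in the new graph. Fewer than $2k$ of them use an
added edge, so at least $k$ lie in $G$, a contradiction.

Hence some set of at most $2m-2$ vertices meets every link, and therefore
separates any two of the $2t$ paths. Adding $v_1,\dots,v_t$ gives a set $X$
with $|X|\le324k^4+k\le325k^4$. Cases (a) and (b) apply unchanged.

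For the lower bound, note that $k$ disjoint cycles of different lengths need at
least $3+4+\dots+(k+2)=k(k+5)/2$ vertices. So the complete graph $G$ on
$n=k(k+5)/2-1$ vertices has no such cycles. (This is also the extremal example
for the minimum degree problem studied in \cite{BHL}.) If
$|\Lambda(G-X)|\le k-1$, then $G-X$ has at most $k+1$ vertices, so
$|X|\ge n-(k+1)=(k-1)(k+4)/2$.
\end{proof}

The order of growth of $f(k)$, between $k^2$ and $k^4$, remains open.

\begin{thebibliography}{99}\small

\bibitem{BHL}
J.~Bensmail, A.~Harutyunyan, N.~K.~Le, B.~Li and N.~Lichiardopol,
Disjoint cycles of different lengths in graphs and digraphs,
\emph{Electron. J. Combin.} 24(4) (2017), P4.37.

\bibitem{BBR}
E.~Birmel\'e, J.~A.~Bondy and B.~A.~Reed,
Brambles, prisms and grids,
in \emph{Graph Theory in Paris}, Birkh\"auser, 2007, 37--44.

\bibitem{B}
H.~L.~Bodlaender,
On linear time minor tests with depth-first search,
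\emph{J. Algorithms} 14 (1993), 1--23.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy,
Large-treewidth graph decompositions and applications,
in \emph{Proc. STOC 2013}, 291--300.

\bibitem{CGG}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman and P.~Seymour,
Packing non-zero $A$-paths in group-labelled graphs,
\emph{Combinatorica} 26 (2006), 521--532.

\bibitem{DS}
L.~E.~Dubins and E.~H.~Spanier,
How to cut a cake fairly,
\emph{Amer. Math. Monthly} 68 (1961), 1--17.

\bibitem{DMTT}
Z.~Dvo\v{r}\'ak, B.~Martins, S.~Thomass\'e and N.~Trotignon,
Lollipops, dense cycles and chords,
arXiv:2502.04726, 2025.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa,
On independent circuits contained in a graph,
\emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{FL}
M.~R.~Fellows and M.~A.~Langston,
On search, decision and the efficiency of polynomial-time algorithms,
in \emph{Proc. STOC 1989}, 501--512.

\bibitem{G}
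J.~P.~Gollin, M.~Gorsky, M.~Hatzel, K.~Hendrey, T.~Huynh, C.~McFarland,
M.~Soko{\l}owski, S.~Wiederrecht and P.~Wollan,
An Erd\H{o}s--P\'osa theorem for cycles and faces of distinct lengths,
arXiv:2607.06869, 2026.

\bibitem{M}
W.~Mader,
\"Uber die Maximalzahl kreuzungsfreier $H$-Wege,
\emph{Arch. Math. (Basel)} 31 (1978), 387--402.

\bibitem{RW}
B.~A.~Reed and D.~R.~Wood,
Polynomial treewidth forces a large grid-like-minor,
\emph{European J. Combin.} 33 (2012), 374--379.

\end{thebibliography}

\end{document}
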